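# The Exact Range of the Correspondence between the Liouville and the sine–Gordon Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lie–Bäcklund transformation of Belich, Cuba and Paunov relates the Liouville and the sine–Gordon equations locally. We determine how far it extends. First, we prove a sharp inequality between the area and the diagonal of an arbitrary sine–Gordon rectangle. Second, we find the necessary and sufficient condition for the transformation to exist on a hyperbolic disc of radius $R$ with the sine–Gordon field in a prescribed interval. This is done for all large $R$, and for every $R$ if the interval lies on one side of $\pi/2$. Third, we deduce that for large $R$ the least dilatation of the transformation is exactly $\cosh R$. The same number is the least peak curvature of a $C^2$ isometric immersion of the disc in $\mathbb R^3$.

PACS numbers: 02.30.Jr, 02.40.Hw, 11.10.Lm

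## 1. Introduction

Two equations with a common geometric origin can often be transformed into each other, and the geometry then limits the domain of the transformation. The Liouville and the sine–Gordon equations are the classical example. Both state that a metric has Gaussian curvature $-1$, the former in conformal and the latter in Tchebyscheff coordinates. Belich, Cuba and Paunov [1] used isometric immersions into the Lobachevskian plane $\mathbb H$ to construct a Lie–Bäcklund transformation between the Liouville field $\varphi$ and the sine–Gordon field $\psi$. Their result is local. The Jacobian of their change of variables is $2ie^{-\varphi}\sin\psi$, and it is assumed not to vanish. The correspondence theorems of Kamran and Tenenblat [2] and of Reyes [3] cover much wider classes of equations, and are local as well.

By Hilbert's argument [4], the transformation cannot be regular on the whole of $\mathbb H$. The quantitative form of this obstruction has been studied in the theory of thin elastic sheets. Let $D(R)\subset\mathbb H$ be an open geodesic disc of radius $R$. Let $M_*(R)$ be the infimum, over its $C^2$ isometric immersions in $\mathbb R^3$, of the supremum of the absolute principal curvatures. Numerical work of Gemmer and Venkataramani [5] pointed to Minding's surfaces of revolution as the minimizers. Shearman and Venkataramani [6] conjectured that $\log M_*(R)$ is of order $R$. The best result known to us is the recent theorem of Venkataramani [7],

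$$C^{-1}e^{aR}\le M_*(R)\le\cosh R, \tag{1.1}$$

whose proof gives $a\approx0.002$.

In the present paper we obtain the exact answer for large discs. For $0<\alpha\le\beta<\pi$ put

$$\Lambda(\alpha,\beta)=\max\left\{\frac{\sin(\beta/2)}{\sin(\alpha/2)},\ \frac{\cos(\alpha/2)}{\cos(\beta/2)}\right\}. \tag{1.2}$$

**Theorem.** *There is an absolute constant $R_1$ with the following property. Suppose that $R>R_1$, or that $R>0$ is arbitrary and $\pi/2\notin(\alpha,\beta)$. Then the Liouville metric of $D(R)$ can be brought to the Tchebyscheff form on the whole disc, with $\alpha\le\psi\le\beta$, if and only if*

$$\cosh R\le\Lambda(\alpha,\beta). \tag{1.3}$$

*In particular, $M_*(R)=\cosh R$ for all $R>R_1$.*

We do not compute $R_1$, and the case $R\le R_1$, $\alpha<\pi/2<\beta$ remains open.

The main new tool is a closed system satisfied by the transition matrix of the linear problem between two mirror points. Its comparison property resembles that of the Rozhdestvenskii–Poznyak equations for the asymptotic directions (see [8]). Two-point functions are also familiar from maximum principles for geometric heat equations [9].

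Section 2 fixes the geometric setting. Section 3 contains the sharp inequality for rectangles. In section 4 we pass from rectangles to discs and prove that (1.3) is necessary. Section 5 describes the extremal solutions and completes the proof.

## 2. Geometric Setting of the Correspondence

This section collects the facts about Tchebyscheff nets and the linear problem which will be needed below.

A solution of the Liouville equation $\partial\bar\partial\varphi=\frac12e^\varphi$ is locally given by $e^\varphi|dz|^2=|du|^2/(\operatorname{Im}u)^2$, where $u(z)\in\mathbb H$ is holomorphic. We consider a domain which $u$ maps bijectively onto $D(R)$, and identify the two. In the variables $x=\lambda x^+$, $y=x^-/\lambda$, the transformation of [1] is a change of coordinates such that

$$e^\varphi|dz|^2=dx^2+2\cos\psi\,dx\,dy+dy^2,\qquad 0<\psi<\pi. \tag{2.1}$$

If it is smooth, each of the unit fields $e_+=\partial_x$, $e_-=\partial_y$ is parallel along the lines of the other, and $\psi_{xy}=\sin\psi$. Integration over a rectangle $Q=[x_0,x_1]\times[y_0,y_1]$ gives the formula of Hazzidakis [10] for its area,

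$$\mathcal A(Q)=\iint_Q\sin\psi\,dx\,dy=\psi(x_1,y_1)+\psi(x_0,y_0)-\psi(x_1,y_0)-\psi(x_0,y_1). \tag{2.2}$$

In particular, $\mathcal A(Q)\le2(\beta-\alpha)$ whenever $\alpha\le\psi\le\beta$.

We allow lower regularity. A *solution* is a continuous function $\psi$ satisfying (2.2) on all rectangles. A *net* on $D(R)$ is a $C^1$ local diffeomorphism $(x,y):D(R)\to\mathbb R^2$ for which (2.1), (2.2) and the parallelism of $e_\pm$ hold. The Theorem is proved for such nets. By the work of Hartman and Wintner [11], the asymptotic lines of any $C^2$ isometric immersion $D(R)\to\mathbb R^3$ form a net, and the principal curvatures are $\tan(\psi/2)$ and $-\cot(\psi/2)$. This precise form is given in [7, Lemmas 3.3–3.6].

A rectangle of a net is the image of a coordinate rectangle under a continuous inverse branch of $(x,y)$. The hyperbolic distance between two of its points is at most their *coordinate distance* $|x-x'|+|y-y'|$.

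The substitutions $x\leftrightarrow y$ and $(x,y)\to(-x,-y)$ preserve $\psi$. The substitution $y\to-y$ replaces $\psi$ by $\pi-\psi$ and leaves $\Lambda$ unchanged. Reflecting $\mathbb H$ when necessary, we always assume that $e_-$ is obtained from $e_+$ by the counterclockwise rotation through $\psi$.

We identify the unit tangent vectors of $\mathbb H$ with $PSL(2,\mathbb R)$, the identity being the upward vector at $i$. Put

$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad k(\phi)=e^{\phi J/2},\quad S(\phi)=e^{\phi J}H .$$

Right multiplication by $k(\phi)$ rotates a vector counterclockwise through $\phi$. Parallel transport at unit speed, in the direction making the angle $\phi$ with the vector $F$, is described by $\dot F=\frac12FS(\phi)$. The linear problem with spectral parameter $e^\tau$ reads

$$F_-=F_+k(\psi),\qquad \partial_xF_-=\tfrac12e^{\tau}F_-S(-\psi),\qquad \partial_yF_+=\tfrac12e^{-\tau}F_+S(\psi). \tag{2.3}$$

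For smooth $\psi$ its compatibility condition is the sine–Gordon equation. Any solution on a rectangle is a uniform limit of smooth ones: one approximates its values on two adjacent sides and applies Gronwall's inequality to the Goursat problem. Since (2.3) contains no derivatives of $\psi$, it remains compatible in the limit.

For real $\tau$ we define $d_\tau(P',P)$ by

$$2\cosh d_\tau(P',P)=\|F_-(P')^{-1}F_+(P)\|^2, \tag{2.4}$$

where $\|g\|^2=\sum|g_{ij}|^2$. At $\tau=0$, the map $F_+\cdot i$ is an isometric immersion of (2.1) into $\mathbb H$, the matrices $F_\pm$ represent $e_\pm$, and $d_0$ is the distance in $\mathbb H$. The Lorentz transformation $(x,y)\to(e^\tau x,e^{-\tau}y)$ preserves (2.2) and reduces any real $\tau$ to $\tau=0$.

We close the section with a property of curves.

**(A)** *Let $E$ be a parallel unit field along a curve $\gamma:[0,T]\to\mathbb H$, $T>0$, and let $\dot\gamma$ always point strictly to the right of $E$. Then $\gamma(T)$ lies strictly to the right of the geodesic tangent to $E(0)$, and*

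$$d(\gamma(0),\gamma(T))\ge|I|,\qquad I=\int_0^T\langle\dot\gamma,E\rangle\,dt .$$

*The same holds with "left" in place of "right".*

Indeed, let $g(t)$ represent $E(t)$, with $g(0)=1$. Then

$$\dot g=\tfrac12\,g\begin{pmatrix}v&w\\w&-v\end{pmatrix},\qquad v=\langle\dot\gamma,E\rangle,\quad w>0 .$$

Hence all entries of $g(T)$ are positive, $g_{11}\ge e^{I/2}$ and $g_{22}\ge e^{-I/2}$. It follows that $\operatorname{Re}(g\cdot i)>0$ and $2\cosh d=\|g\|^2\ge2\cosh I$.

## 3. A Sharp Inequality for sine–Gordon Rectangles

Our purpose here is to prove the following statement, which has no restriction on the size of the rectangle.

**(B)** *Let $\psi$ be a solution on a closed rectangle $Q$ with sides $l_x,l_y$, and let $0<\alpha\le\psi<\pi$. Let $P'$ and $P$ be the lower left and upper right corners, and put $\tau_*=\frac12\log(l_y/l_x)$. Then*

$$\sin\frac\alpha2\,\cosh\frac{d_{\tau_*}(P',P)}2\ \le\ \sin\left(\frac\alpha2+\frac{\mathcal A(Q)}4\right). \tag{3.1}$$

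By approximation and a Lorentz transformation, we may assume that $\psi$ is smooth, $\tau_*=0$ and $Q=[-l,l]^2$.

*The two-point system.* Let $P=(x,y)$ now run over the triangle $x+y\ge0$ of $Q$, and let $P'=(-y,-x)$ be its mirror point. Each point of the triangle is joined to the *base* $x+y=0$ by a vertical and by a horizontal segment. Write

$$\psi=\psi(P),\qquad\psi'=\psi(P'),\qquad\Sigma=\frac{\psi+\psi'}2,\qquad\Delta=\frac{\psi-\psi'}2,$$

so that $0<\Sigma<\pi$ and $|\Delta|<\pi/2$.

We identify the matrix $a+bJ$ with the complex number $a+ib$. Then $HZ=\bar ZH$, $k(\phi)=e^{i\phi/2}$ and $S(\phi)=e^{i\phi}H$. Define complex functions $Z_j,Y_j$ by

$$g_1=F_-(P')^{-1}F_+(P)=\bar Z_1+Y_1H,\qquad g_2=F_+(P')^{-1}F_-(P)=Z_2+\bar Y_2H .$$

Put $2\rho=d_0(P',P)$. From $g_2=k(\psi')g_1k(\psi)$, $\det g_j=1$ and (2.4) we get

$$Z_2=e^{i\Sigma}\bar Z_1,\qquad Y_2=e^{i\Delta}\bar Y_1,\qquad|Z_j|=\cosh\rho,\qquad|Y_j|=\sinh\rho. \tag{3.2}$$

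On the base, $Z_j=e^{i\psi/2}$ and $Y_j=0$. The linear problem gives

$$2\partial_yg_1=S(-\psi')g_1+g_1S(\psi),\qquad2\partial_xg_2=S(\psi')g_2+g_2S(-\psi).$$

The right hand side of the first equation equals

$$\big(e^{-i\psi'}\bar Y_1+e^{-i\psi}Y_1\big)+\big(e^{-i\psi'}Z_1+e^{i\psi}\bar Z_1\big)H=2e^{-i\Sigma}\operatorname{Re}Y_2+2e^{i\Delta}(\operatorname{Re}Z_2)\,H .$$

Conjugation by $H$ turns the second equation into the first with the indices exchanged. With $\mu_j=\operatorname{Re}Y_j$, we obtain

$$\partial_yZ_1=e^{i\Sigma}\mu_2,\quad\partial_xZ_2=e^{i\Sigma}\mu_1,\quad\partial_yY_1=e^{i\Delta}\operatorname{Re}Z_2,\quad\partial_xY_2=e^{i\Delta}\operatorname{Re}Z_1. \tag{3.3}$$

Let $\theta_j$ be the continuous argument of $Z_j$ which equals $\psi/2$ on the base. Then $\theta_1+\theta_2=\Sigma$, and

$$\partial_y\cosh\rho=\mu_2\cos\theta_2,\qquad\cosh\rho\;\partial_y\theta_1=\mu_2\sin\theta_2,\qquad\partial_y\mu_1=\cos\Delta\cosh\rho\cos\theta_2. \tag{3.4}$$

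The same equations hold after the exchange $x\leftrightarrow y$, $1\leftrightarrow2$.

*Positivity of $\mu_1$ and $\mu_2$.* We claim that both functions are positive off the base. By the last equation in (3.4), this is true near the base. Suppose that one of them vanishes off the base, and take such a point $P$ with the least value of $x+y$. By symmetry, let $\mu_1(P)=0$.

Up to this value of $x+y$, the angles $\theta_j$ remain in $(0,\pi)$. Indeed, as long as both are positive they are less than $\Sigma<\pi$, and then $\partial_y\theta_1\ge0$ and $\partial_x\theta_2\ge0$.

At $P$ we have $\partial_y\mu_1\le0$. Hence $\theta_2\ge\pi/2$ and $\theta_1<\pi/2$. If $\rho$ were zero, $\mu_2$ would vanish too, and the same reasoning would give $\theta_1\ge\pi/2$. Thus $\rho>0$ and $Y_1=\pm i\sinh\rho$. Replacing $\psi(x,y)$ by $\psi(-y,-x)$ changes the sign of $\Delta$, and so by (3.3) it conjugates the $Y_j$ and preserves the $Z_j$. We may therefore take $Y_1=i\sinh\rho$. Then $\mu_2=\sinh\rho\sin\Delta\ge0$, so $\Delta\ge0$, and

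$$g_1=k(\omega)\,e^{\rho H}\,k(\omega-\pi),\qquad\omega=\frac\pi2-\theta_1\in\left(0,\frac\pi2\right).$$

Consider in $\mathbb H$ the oriented geodesic chord from $P'$ to $P$. This factorization shows that $e_-(P')$ makes the angle $-\omega$ with the chord, and $-e_+(P)$ the angle $\omega$. The vector $e_-(P)$ makes the angle

$$\omega-\pi+\psi=\theta_2-\frac\pi2+\Delta\in[0,\omega). \tag{3.5}$$

To exclude this configuration, we construct a curve in the coordinate square with opposite corners $P'=(x',y')$ and $P$. Starting from $P'$ with $\epsilon_1=\psi(P')$ and $\epsilon_2=0$, solve

$$\dot x=1+\cos\epsilon_2,\qquad\dot y=1-\cos\epsilon_1,\qquad\dot\epsilon_1=\psi_x\dot x,\qquad\dot\epsilon_2=\psi_y\dot y. \tag{3.6}$$

Along the curve, $\epsilon_1+\epsilon_2=\psi$ and both coordinates are nondecreasing. Since $\psi_{xy}>0$, integration gives

$$\epsilon_1\ge\psi(x,y'),\qquad\epsilon_2\ge\psi(x',y)-\psi(x',y').$$

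Hence $0<\epsilon_1<2\pi$ and $|\epsilon_2|\le\max\psi-\min\psi<\pi$. In particular $\dot x$ has a positive lower bound, and the curve reaches the right or the upper side of the square at some point $W$.

By (2.3), $e_+$ turns at the rate $-\psi_x\dot x$ with respect to parallel transport. Therefore the field $E$ obtained by rotating $e_+$ through $\epsilon_1$ is parallel along the curve. Its initial value is $e_-(P')$. The components of the velocity along $E$ and along its left normal are

$$\dot x\cos\epsilon_1+\dot y\cos\epsilon_2=\dot x-\dot y,$$

$$-\dot x\sin\epsilon_1+\dot y\sin\epsilon_2=-4\sin\frac{\epsilon_1}2\cos\frac{\epsilon_2}2\cos\frac\psi2<0 .$$

The function $s=x-y$ takes the same value at $P'$ and $P$, and $W$ lies on a side through $P$. So (A) gives

$$d_0(P',W)\ge|s(W)-s(P)|\ge d_0(W,P). \tag{3.7}$$

It also shows that $W$ lies strictly to the right of the geodesic tangent to $e_-(P')$.

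Next apply (A) to the side of the square from $P$ to $W$. As the parallel field take $-e_+$ on the right side, and $e_-$ on the upper side. By (3.5), $W$ lies on or to the left of a geodesic through $P$ whose angle with the chord belongs to $[0,\omega]$.

Now use the Klein model, with $P=(\xi_0,0)$, $P'=(-\xi_0,0)$ and $W=(\xi,\eta)$. The two geodesics are straight lines with slopes $-\kappa$ and $\kappa'$, where $0\le\kappa'\le\kappa$. Inequality (3.7) says that $\xi\ge0$. Therefore

$$\eta<-\kappa(\xi+\xi_0)\le-\kappa\xi_0\le\kappa'(\xi-\xi_0)\le\eta .$$

This contradiction proves the claim.

*Comparison.* Fix $0<\alpha'<\alpha$ and put $\theta_0=\arcsin\big(\sin\frac{\alpha'}2\cosh\rho\big)$ wherever the argument is less than one. From (3.4),

$$\partial_y(\theta_1-\theta_0)=\frac{\mu_2\sin(\theta_2-\theta_0)}{\cosh\rho\cos\theta_0},\qquad\partial_x(\theta_2-\theta_0)=\frac{\mu_1\sin(\theta_1-\theta_0)}{\cosh\rho\cos\theta_0}. \tag{3.8}$$

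On the base, both differences equal $(\psi-\alpha')/2>0$. As long as they are positive, they are less than $\pi$, and $2\theta_0<\Sigma\le\max\psi<\pi$. Thus $\theta_0$ remains defined and the right hand sides of (3.8) are nonnegative. By continuity in $x+y$, this persists on the whole triangle.

Integrate the first equation along the right side of $Q$ and the second along its upper side. Adding the results, we find at the corner $(l,l)$ that

$$\frac{\psi(l,l)+\psi(-l,-l)}2-2\theta_0\ge\frac{\psi(l,-l)+\psi(-l,l)}2-\alpha' .$$

By (2.2), this means $\theta_0\le\alpha'/2+\mathcal A(Q)/4<\pi/2$. Taking sines and letting $\alpha'\to\alpha$ proves (B).

## 4. Derivation of the Maximal Radius

In this section we prove that (1.3) is necessary. Suppose that a net with $\alpha\le\psi\le\beta$ violates it. After decreasing $R$ slightly, we may assume that the net is defined near the closed disc $B$ of radius $R$, and that

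$$\cosh R>\Lambda(\alpha,\beta). \tag{4.1}$$

We denote by $O$ the centre of $B$ and by $r$ the distance from $O$.

### 4.1 Inscribed rectangles

For $p\in B$ and $\nu\in\mathbb R$, let $\ell(p,\nu)/2$ be the distance from $p$ to $\partial B$ for the length element $\max(e^{-\nu}|dx|,e^{\nu}|dy|)$. This function is continuous and vanishes on $\partial B$.

Coordinate segments which start at $p$ and have length less than $\ell/2$ lift to the interior of $B$. Hence $B$ contains a closed rectangle $Q(p,\nu)$ of the net, centred at $p$, with sides $\ell e^\nu$ and $\ell e^{-\nu}$. It meets $\partial B$, since otherwise it could be enlarged. It depends continuously on $(p,\nu)$.

Let $\chi(p,\nu)$ be the centre of the smallest hyperbolic disc containing $Q(p,\nu)$. The map $\chi$ is continuous, and $\chi(p,\nu)=p$ on $\partial B$. So $\chi(\cdot,\nu)$ has degree one with respect to $O$. By the Leray–Schauder continuation principle [12], for every $\nu_0>0$ the set $\chi^{-1}(O)$ contains a compact connected subset $\mathcal C$ of $B\times[-\nu_0,\nu_0]$ which meets both ends $\nu=\pm\nu_0$.

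We call the rectangles with $\chi=O$ *inscribed*, and their points on $\partial B$ *contact points*. The smallest disc containing an inscribed rectangle is $B$. Its contact points do not all lie in an open half-plane bounded by a geodesic through $O$, since otherwise a small displacement of $O$ would give a smaller disc.

### 4.2 The case $\pi/2\notin(\alpha,\beta)$

By the substitution $y\to-y$ we may assume that $\psi\le\pi/2$. Take an inscribed square ($\nu=0$), with lower left and upper right corners $P',P$ at distance $2\rho$. We show that it lies in the disc with diameter $P'P$.

Use the hyperboloid model $\langle X,X\rangle=-1$. Then $X_{xy}=\cos\psi\,X$. Fix a point $A$ of the square and $v\in\{e_+(A),e_-(A)\}$, and put $\zeta=\langle v,X\rangle$. Along either coordinate line through $A$, let $E_1$ be the other coordinate field. Complete it to a parallel orthonormal frame $E_1,E_2$ such that

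$$\dot X=\cos\psi\,E_1+\sin\psi\,E_2,\qquad\dot E_1=\cos\psi\,X,\qquad\dot E_2=\sin\psi\,X .$$

The coefficients of this system are nonnegative, and so are the products of $v$ with $X,E_1,E_2$ at $A$. Thus $\zeta\ge0$ and $\dot\zeta\ge0$ on both forward half-lines. Since $\zeta(A)=0$ and $\zeta_{xy}=\cos\psi\,\zeta$, iteration gives $\zeta,\zeta_x,\zeta_y\ge0$ above and to the right of $A$.

Let $W$ be any point of the square. Integrating these inequalities along increasing coordinate paths from $P'$ to $W$ and from $W$ to $P$, we get $\langle W-P',P-W\rangle\ge0$. Equivalently,

$$-\langle W,P+P'\rangle\le2\cosh^2\rho .$$

So $W$ is within distance $\rho$ of the midpoint $(P+P')/(2\cosh\rho)$.

Since the square is inscribed, $R\le\rho$. But (B) and $\mathcal A\le2(\beta-\alpha)$ give $\cosh\rho\le\Lambda$. This contradicts (4.1).

### 4.3 A bound on the sides

In the remaining case we first need a rougher estimate. Like the proof of (1.1) in [7], it is obtained by averaging (2.2) over the positions of the corners.

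**(C)** *If a solution takes values in $(0,\pi)$ on a rectangle with $\ell=\sqrt{l_xl_y}\ge402$, then*

$$I_0(\ell-402)\,\min\sin\psi\le\tfrac12, \tag{4.2}$$

*where $I_0$ is the modified Bessel function.*

We may assume that the rectangle is $[-\ell/2,\ell/2]^2$. Put $a_0=\ell/2-200$. We first show that $Q_0=[-a_0,a_0]^2$ has area less than one.

The total area is less than $2\pi$. Hence there is $b\in[a_0,\ell/2]$ such that

$$\int\big(\sin\psi(x,b)+\sin\psi(x,-b)\big)\,dx\le\frac\pi{100}.$$

The function $f(x)=\psi(x,b)-\psi(x,-b)$ takes values in $(-\pi,\pi)$ and satisfies $f'=\int_{-b}^b\sin\psi\,dy$. Moreover, $|\sin f|$ is bounded by the integrand above. So the set where $|\sin f|>\sin0.1$ has length less than $1/3$. Outside this set, the values of $f$ lie in a set of length $0.4$, so the corresponding columns of $Q_0$ have total area at most $0.4$. The same argument applies to rows. Thus $\mathcal A(Q_0)\le0.8+1/9<1$.

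For $0\le a,b\le a_0$, let $m(a,b)\le1$ be the area of $[-a,a]\times[-b,b]$. The derivative $m_{ab}$ is the sum of $\sin\psi$ over the four corners, so (2.2) implies $m_{ab}\ge\sin m$. The function $n=m+m^2$ is increasing in both variables and satisfies

$$n_{ab}\ge(1+2m)\sin m\ge n .$$

Therefore $n(a,b)\ge n(1,1)+\int_1^a\!\int_1^bn$ for $a,b\ge1$. Iteration gives $2\ge n(a_0,a_0)\ge n(1,1)\,I_0(2a_0-2)$. Since $n(1,1)\ge4\min\sin\psi$, (C) follows.

### 4.4 The case $\alpha<\pi/2<\beta$

Here the contact points need not be corners, and the rectangle spanned by two of them need not be a square. Then (B) bounds $d_{\tau_*}$ rather than $d_0$. We shall choose an inscribed rectangle for which the resulting loss is smaller than the gain from the area left unused.

From now on $R$ is large. The constants $C,c>0$ and all error terms are uniform in the net and in $\alpha,\beta$.

*Step 1: position of the contact points.* By (4.1), $\sin\psi>1/\cosh R$. Since $I_0(t)\sim e^t/\sqrt{2\pi t}$, statement (C) gives $\ell\le R+\frac12\log R+C$ for every rectangle of the net. Take $\nu_0=R^{-3/4}$ and consider the rectangles $Q$ parametrized by $\mathcal C$. Their half-perimeters satisfy

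$$2\ell\cosh\nu\le2R+\log R+C. \tag{4.3}$$

For each contact point there is another one, seen from $O$ at an angle at least $\pi/2$ from it. Their distance is at least $2R-2$. By (4.3), they lie within coordinate distance $\log R+C$ of two opposite corners. It also follows that both sides of $Q$ equal $R+O(R^{1/4})$.

Fix two such points. Any point of $Q$ within coordinate distance $4\log R$ of one of the other two corners satisfies

$$r<R-1. \tag{4.4}$$

Indeed, its distance from each of the two contact points is at most $3R/2$. If it had $r\ge R-1$, the law of cosines would make both corresponding angles at $O$ exponentially small. But their sum is at least $\pi/2$.

Thus the contact points form two nonempty clusters, near the ends of one diagonal. Limits of contact points are contact points and $\mathcal C$ is connected, so it is the same diagonal throughout $\mathcal C$. Using $y\to-y$ if necessary, we assume that it joins the lower left and the upper right corners.

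A *contact pair* $(P',P)$ consists of a point of the lower cluster and a point of the upper one. Let $\delta\le\log R+C$ be the greatest coordinate distance from a contact point of $Q$ to its corner. Each cluster has angular diameter at most $\gamma$, where $\sin(\gamma/2)=\sinh\delta/\sinh R$. By the half-plane property, every contact pair subtends at $O$ an angle at least $\pi-2\gamma$. Hence

$$\cosh d_0(P',P)\ge\cos^2\gamma\,\cosh2R\ge e^{-\delta^2/R}\cosh2R. \tag{4.5}$$

*Step 2: dependence on the spectral parameter.* Let a contact pair span the rectangle $Q_1\subset Q$, with sides $l_x,l_y$. Then

$$\tau_*=\tfrac12\log(l_y/l_x)=-\nu+O(\delta/R). \tag{4.6}$$

Put

$$g(\tau)=F_-(P')^{-1}F_+(P),\qquad L(\tau)=e^\tau l_x+e^{-\tau}l_y,\qquad h=e^{-L/2}g .$$

Compute $g$ from (2.3) along two sides of $Q_1$. The matrices $S(\pm\psi)$ are real and symmetric, with eigenvalues $\pm1$. Therefore the holomorphic function $h$ has operator norm at most one in the strip $|\operatorname{Im}\tau|<\pi/2$. By Cauchy's estimates, $\|h'\|,\|h''\|\le C$ for real $\tau$.

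On the other hand, (4.3) and (4.5) give $\|h(0)\|\ge cR^{-1/2}$. With a smaller $c$, this bound persists for $|\tau|\le2\nu_0$. On this interval the function $\Phi=\log(2\cosh d_\tau)=L+\log\|h\|^2$ is smooth, and

$$\|g'(0)\|\le C\sqrt R\,\|g(0)\|,\qquad|\Phi'(0)|\le C\sqrt R,\qquad|\Phi''|\le CR. \tag{4.7}$$

We associate with the pair the number

$$\Gamma=\Phi'(0)-R^{3/2}\tau_* .$$

For any two contact pairs of the same $Q$,

$$|\Gamma-\tilde\Gamma|\le C\sqrt R\,\delta. \tag{4.8}$$

The term $R^{3/2}\tau_*$ obeys this bound by (4.6). If $\delta\ge1$, so does $\Phi'(0)$, by (4.7). If $\delta<1$, write $\tilde g=agb$, where $a$ and $b$ are transition matrices along coordinate paths of length at most $2\delta$. Then $a(0)$ and $b(0)$ are within $O(\delta)$ of rotations $k_a,k_b$, and $a'(0),b'(0)=O(\delta)$. Hence, at $\tau=0$,

$$\tilde g=k_agk_b+O(\delta\|g\|),\qquad\tilde g'=k_ag'k_b+O(\delta\sqrt R\,\|g\|),\qquad\|\tilde g\|\ge c\|g\| .$$

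The expression $\Phi'(0)=2\operatorname{tr}(g^Tg')/\|g\|^2$ is invariant under the two rotations, so (4.8) follows.

*Step 3: choice of the rectangle.* By (4.6) and (4.7), all contact pairs have $\Gamma>0$ when $\nu=\nu_0$, and $\Gamma<0$ when $\nu=-\nu_0$. The parameters for which some pair has $\Gamma\ge0$ form a nonempty closed subset of $\mathcal C$. So do those for which some pair has $\Gamma\le0$. These two sets cover the connected set $\mathcal C$, so they intersect.

Fix a rectangle $Q$ in the intersection. By (4.8), every contact pair of $Q$ has $|\Gamma|\le C\sqrt R\,\delta$. Taylor's formula gives

$$\Phi(\tau_*)-\Phi(0)\ge\Gamma\tau_*+(R^{3/2}-CR)\tau_*^2\ge-\frac{\Gamma^2}{2R^{3/2}}\ge-\frac{C\delta^2}{\sqrt R}.$$

Together with (4.5), this yields

$$\cosh^2(d_{\tau_*}/2)\ge e^{-C\delta^2/\sqrt R}\cosh^2R .$$

Write $\mathcal A(Q_1)=2(\beta-\alpha)-4\varepsilon$, where $0\le\varepsilon<\pi/2$. Statement (B) and (4.1) give

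$$\cosh\frac{d_{\tau_*}}2\le\frac{\sin(\beta/2-\varepsilon)}{\sin(\alpha/2)}\le\Lambda\cos\varepsilon<e^{-\varepsilon^2/2}\cosh R .$$

Comparing the last two inequalities, we obtain for every contact pair of $Q$

$$\varepsilon<C\delta R^{-1/4}. \tag{4.9}$$

In particular, $\delta>0$ and $\varepsilon=o(1)$.

*Step 4: the unused area.* Choose a contact pair $P'=(x_0,y_0)$, $P=(x_1,y_1)$ in which one point is at coordinate distance $\delta$ from its corner. By the symmetries of section 2, we may assume that $Q$ extends at least $\delta/2$ to the right of $P$. Put $\delta_1=\min(\delta/2,1/10)$ and let $x_1\le x\le x_1+\delta_1$.

Formula (2.2) for $[x_0,x]\times[y_0,y_1]$ gives $\beta-4\varepsilon\le\psi(x,y_1)\le\beta$. Since $e_-$ is parallel along this segment of the line $y=y_1$, the field $e_+$ differs there by at most $4\varepsilon$ from the parallel transport of $e_+(P)$.

Let $V$ be the Killing field of rotations about $O$. Its length is $\sinh r$, and $\nabla V$ is $\cosh r$ times the rotation through $\pi/2$. On the line $y=y_1$ the function $r$ has an interior maximum at $P$, so $|\langle V,e_+\rangle|=\sinh R$ at $P$. It follows that

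$$|\langle V,e_+\rangle(x,y_1)|\ge(1-4\varepsilon)\sinh R-\tfrac1{10}\cosh R .$$

The point $(x,y_0)$ satisfies (4.4), so $|\langle V,e_+\rangle(x,y_0)|\le\sinh(R-1)$. Finally, $e_+$ is parallel along the $y$-lines, and therefore

$$|\partial_y\langle V,e_+\rangle|=\cosh r\,\sin\psi\le\cosh R\,\sin\psi .$$

These three estimates give

$$\int_{y_0}^{y_1}\sin\psi(x,y)\,dy\ge\frac9{10}-\frac1e-o(1)\ge\frac12 .$$

Thus $Q\setminus Q_1$ has area at least $\delta_1/2$. Since $\mathcal A(Q)\le2(\beta-\alpha)$, this area is at most $4\varepsilon$. By (4.9),

$$\min(\delta,1)\le C\delta R^{-1/4},\qquad0<\delta\le\log R+C .$$

This is impossible once $R$ exceeds an absolute constant $R_1$. The necessity of (1.3) is proved.

## 5. Extremal Surfaces

It remains to show that (1.3) is sufficient, and to draw the consequences. The solutions we need are classical. They correspond to Minding's surfaces of revolution, which were used for the upper bound in [5, 6, 7].

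Let $\varrho$ be the signed distance from a geodesic through $O$, and let $\sigma$ be the arc length along that geodesic. The metric of $\mathbb H$ is $d\varrho^2+\cosh^2\varrho\,d\sigma^2$. Suppose that $\cosh R\le\sin(\beta/2)/\sin(\alpha/2)$. On the strip $|\varrho|<R$, which contains $D(R)$, put

$$\sin\frac\psi2=\sin\frac\alpha2\,\cosh\varrho,\qquad x+y=\int_0^\varrho\frac{d\varrho}{\cos(\psi/2)},\qquad x-y=\frac\sigma{\sin(\alpha/2)}. \tag{5.1}$$

The metric becomes

$$\cos^2\frac\psi2\,(dx+dy)^2+\sin^2\frac\psi2\,(dx-dy)^2,$$

which is (2.1), and $\alpha\le\psi\le\beta$. The second term in (1.2) is treated by the substitution $y\to-y$. This proves sufficiency.

A square of this net centred on $\varrho=0$ has area $2(\psi(P)-\alpha)$ and diagonal $2\varrho(P)$. So it gives equality in (3.1), and (B) is sharp.

To finish, we consider two applications.

First, by (2.1), the maximal dilatation of the change of variables $z\mapsto(x,y)$ is

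$$M=\sup\max\left(\cot\frac\psi2,\ \tan\frac\psi2\right).$$

If $M$ is finite, choose $\cot(\alpha/2)=M$ and $\beta=\pi-\alpha$. Then $\Lambda=M$. For $R>R_1$, every realization of the transformation of [1] on $D(R)$ therefore satisfies

$$M\ge\cosh R,\qquad\inf_{D(R)}\sin\psi\le\frac{2\cosh R}{1+\cosh^2R}. \tag{5.2}$$

Equality holds for (5.1) with $\cot(\alpha/2)=\cosh R$.

For a $C^2$ isometric immersion, $M$ is the supremum of the absolute principal curvatures. Conversely, every smooth net defines an immersion with second fundamental form $2\sin\psi\,dx\,dy$. Hence

$$M_*(R)=\cosh R\qquad(R>R_1), \tag{5.3}$$

and the infimum is attained on Minding's surface. This completes the proof of the Theorem. Since $M\ge1$ always, we also have $M_*(R)\ge\cosh R/\cosh R_1$ for all $R$. Thus the optimal exponent in (1.1) is $a=1$.

Second, suppose that the mean curvature $-\cot\psi$ of the immersion does not change sign. Then we may take $\beta=\pi/2$ and $\sin(\alpha/2)=(1+M^2)^{-1/2}$. For every $R>0$ the Theorem gives the sharp bound

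$$M\ge\sqrt{\cosh2R}. \tag{5.4}$$

Whether (5.3) holds for every radius is left open. By section 4.1, it would be enough to show that every square of a net with $\alpha\le\psi\le\beta$ lies in a disc of radius $\operatorname{arcosh}\Lambda(\alpha,\beta)$. Statement (B) gives the corresponding bound for both of its diagonals.
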